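\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ann}{Ann}
\newcommand{\K}{\mathsf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[SI-sequences and the SLP via sums of squares]{SI-sequences and the strong Lefschetz property via sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of N. Altafi that, in characteristic zero, the SI-sequences are exactly the Hilbert functions of Artinian Gorenstein algebras with the strong Lefschetz property. For each SI-sequence we write down a dual generator with integer coefficients, and a single sum of squares yields both its Hilbert function and the Lefschetz property. The proof uses no Hessians and no general choices. We also show that, after a change of coefficients, the construction satisfies the Hodge--Riemann relations.
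\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a standard graded Artinian algebra over a field $\K$ of characteristic zero. A linear form $\ell$ is a \emph{strong Lefschetz element} of $A$ if all the maps $\times\ell^{j}:A_i\to A_{i+j}$ are injective or surjective. When such a form exists, $A$ has the \emph{strong Lefschetz property} (SLP). Requiring the condition only for $j=1$ defines the \emph{weak Lefschetz property} (WLP).

For Gorenstein algebras these properties are tied to a class of Hilbert functions called SI-sequences. R. Stanley \cite{Stanley78} proved that Artinian Gorenstein algebras of codimension at most three have SI-sequences as Hilbert functions, and that this fails in higher codimension. T. Harima \cite{Harima} proved that in arbitrary codimension the SI-sequences are the Hilbert functions of Artinian Gorenstein algebras with the WLP. N. Altafi \cite[Theorem 3.2]{Altafi} proved the same statement for the SLP.

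The substance of the last theorem is the construction of an algebra from a sequence. Altafi takes a set of points with a suitable Hilbert function, supplied by A. V. Geramita, P. Maroscia and L. Roberts \cite{GMR}, and a dual generator $\sum\alpha_iL_i^d$, where the linear forms $L_i$ correspond to the points. A result of M. Boij \cite{Boij} gives the Hilbert function of this algebra. The determinants of the higher Hessians are then expanded as polynomials in the $\alpha_i$, and the criterion of T. Maeno and J. Watanabe \cite{MW} gives the SLP for general $\alpha_i$. A second proof is recorded by A. Schweitzer and L. Vecchi \cite[Section 2]{SV}. It combines the polytopes of L. Billera and C. Lee \cite{BL} with the hard Lefschetz theorem for simplicial polytopes \cite{Stanley80,McMullen}, so it needs both halves of the $g$-theorem. In related work, T. Dias and R. Gondim \cite{DG} study Hessians of power sums, and J. Martins and R. M. Mir\'o-Roig \cite{MM} prove the SLP for sums of powers of general linear forms.

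In this article we prove Altafi's theorem, see Theorem \ref{main}, with the dual generator
\[
F=\sum_{a\in X}(Y_0+a_1Y_1+\cdots+a_nY_n)^d,
\]
where $X$ is the set of exponent vectors of an order ideal of monomials. An element in the kernel of a Lefschetz map produces a vanishing sum of squares of rational numbers, and so it vanishes on $X$. This observation, Lemma \ref{squares}, replaces Boij's result, the Hessian criterion, the expansion of the determinants and the choice of general coefficients. We quote only the two classical theorems of F. S. Macaulay stated in Section \ref{prelim}, which also underlie \cite{Altafi}.

The ingredients have earlier sources. The plan of using a power sum over a set of points is Altafi's, building on \cite{Boij,IK}. Lemma \ref{lattice} is the classical lifting of a monomial ideal to a set of points, see \cite{Hartshorne,GMR,GGR}, and we include its proof. The positivity of the middle catalecticant of a sum of even powers of real linear forms is familiar from the work of B. Reznick \cite{Reznick} and G. Blekherman \cite{Blekherman}. Our contribution is to apply this positivity to all the Lefschetz maps, and thereby to obtain the theorem over every field of characteristic zero.

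In Section \ref{hessians}, which is not needed for the main theorem, we change the coefficients of $F$ to obtain the Hodge--Riemann relations, Proposition \ref{HR}.

\section{Preliminaries}\label{prelim}

Throughout, $\K$ is any field of characteristic zero, so that $\Q\subseteq\K$, and all algebras are standard graded. We write $h_A(j)=\dim_\K A_j$ for the \emph{Hilbert function} of $A$.

Given integers $c,i\geq1$, there are unique $c_i>c_{i-1}>\cdots>c_r\geq r\geq1$ with $c=\sum_{t=r}^i\binom{c_t}{t}$. Put $c^{\langle i\rangle}=\sum_{t=r}^i\binom{c_t+1}{t+1}$ and $0^{\langle i\rangle}=0$. An \emph{O-sequence} is a sequence $(g_0,\dots,g_m)$ of non-negative integers with $g_0=1$ and $g_{i+1}\leq g_i^{\langle i\rangle}$ for $1\leq i<m$. We call $h=(h_0,\dots,h_d)$ an \emph{SI-sequence} if $h_j=h_{d-j}$ for all $j$ and
\begin{equation}\label{g}
g=(h_0,\,h_1-h_0,\,\dots,\,h_m-h_{m-1}),\qquad m=\lfloor d/2\rfloor,
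\end{equation}
is an O-sequence. Such an $h$ is automatically unimodal.

The \emph{degree} of $a\in\N^n$ is $|a|=a_1+\cdots+a_n$, and $a\leq b$ means that $a_i\leq b_i$ for all $i$. A set $X\subseteq\N^n$ is an \emph{order ideal} if $a\in X$ whenever $a\in\N^n$ and $a\leq b$ for some $b\in X$.

\begin{theorem}[{Macaulay \cite{Macaulay27}, see \cite[Theorem 2.2]{Stanley78}}]\label{Oseq}
For a sequence $g=(g_0,\dots,g_m)$ of non-negative integers with $g_0=1$, the following are equivalent:
\begin{enumerate}
\item $g$ is an O-sequence;
\item some standard graded $\K$-algebra has the Hilbert function $(g_0,\dots,g_m,0,0,\dots)$;
\item for some $n$ there is an order ideal in $\N^n$ with exactly $g_i$ elements of degree $i$ for $i\leq m$, and none of higher degree.
\end{enumerate}
\end{theorem}

Let $S=\K[x_0,\dots,x_n]$ act on $R=\K[Y_0,\dots,Y_n]$ by $x_i\circ F=\partial F/\partial Y_i$, and put $\ann(F)=\{f\in S\mid f\circ F=0\}$.

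\begin{theorem}[{Macaulay \cite{Macaulay16}, see \cite[Section 2]{MW}}]\label{duality}
The graded Artinian Gorenstein quotients of $S$ of socle degree $d$ are the algebras $A=S/\ann(F)$ with $0\neq F\in R_d$. In such an algebra the pairings $A_j\times A_{d-j}\to A_d\cong\K$ are perfect. In particular, $h_A(j)=h_A(d-j)$.
\end{theorem}

The form $F$ is called a \emph{dual generator} of $A$. A linear form $\ell$ is a strong Lefschetz element of this algebra if and only if
\begin{equation}\label{SL}
\times\ell^{d-2j}:A_j\longrightarrow A_{d-j}\quad\text{is injective for }0\leq j\leq d/2.
\end{equation}
Indeed, the source and target in \eqref{SL} have equal dimension, so for these maps injectivity, surjectivity and bijectivity coincide. Suppose that they are bijective and let $0\leq u\leq v\leq d$. If $u+v\leq d$, then $\times\ell^{v-u}:A_u\to A_v$ is the first step of the bijection $A_u\to A_v\to A_{d-u}$, so it is injective. Otherwise it is the last step of the bijection $A_{d-v}\to A_u\to A_v$, so it is surjective.

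We view a finite set $X\subset\Q^n$ as the set of points $(1:a_1:\cdots:a_n)$, $a\in X$, of $\mathbb{P}^n_\K$. Its ideal and its Hilbert function are given by
\[
I(X)_j=\{f\in S_j\mid f(1,a)=0\text{ for all }a\in X\},\qquad h_X(j)=\dim_\K S_j/I(X)_j.
\]
Setting $x_0=1$, we see that $h_X(j)$ is the dimension of the space of functions $X\to\K$ defined by polynomials of degree at most $j$ in $x_1,\dots,x_n$. Finally, put $L_a=Y_0+a_1Y_1+\cdots+a_nY_n$. For $f\in S_j$ with $j\leq d$ we have
\begin{equation}\label{eval}
f\circ L_a^d=\frac{d!}{(d-j)!}\,f(1,a)\,L_a^{d-j},
\end{equation}
as one checks on monomials by the chain rule.

\section{Sums of powers and SI-sequences}\label{proof}

This section contains the proof of the main theorem. We begin by showing that every finite set of rational points gives an algebra with the SLP, in every socle degree.

\begin{lemma}\label{squares}
Let $X\subset\Q^n$ be finite and non-empty, let $d\geq0$, and put $F=\sum_{a\in X}L_a^d$. Then $A=S/\ann(F)$ is Artinian Gorenstein of socle degree $d$, the variable $x_0$ is a strong Lefschetz element of $A$, and $h_A(j)=h_X(j)$ for $0\leq j\leq d/2$.
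\end{lemma}

\begin{proof}
The coefficient of $Y_0^d$ in $F$ is $\#X\neq0$, so Theorem \ref{duality} applies. Fix $j\leq d/2$ and let $K$ be the kernel of the linear map $S_j\to R_j$, $f\mapsto(x_0^{d-2j}f)\circ F$. Then
\[
I(X)_j\subseteq\ann(F)_j\subseteq K,
\]
where the first inclusion follows from \eqref{eval}. The map has a rational matrix in the monomial bases, so $K$ is spanned over $\K$ by forms with rational coefficients. For such a form $f\in K$, Equation \eqref{eval} gives
\[
0=(x_0^{d-2j}f^2)\circ F=d!\sum_{a\in X}f(1,a)^2.
\]
The numbers $f(1,a)$ are rational, so they are all zero. Hence
\[
I(X)_j=\ann(F)_j=K.
\]
The first equality gives $h_A(j)=h_X(j)$, and the second is \eqref{SL} for $\ell=x_0$.
\end{proof}

When the points form an order ideal, $h_X$ is found by counting.

\begin{lemma}\label{lattice}
If $X\subset\N^n$ is a finite order ideal, then for all $j\geq0$
\[
h_X(j)=\#\{a\in X\mid |a|\leq j\}.
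\]
\end{lemma}

\begin{proof}
For $a\in\N^n$ let $p_a=\binom{x_1}{a_1}\cdots\binom{x_n}{a_n}$. This is a non-zero multiple of $x_1^{a_1}\cdots x_n^{a_n}$ plus terms of lower degree, so the $p_a$ with $|a|\leq j$ form a basis of the polynomials of degree at most $j$. For $b\in\N^n$ we have
\begin{equation}\label{triangular}
p_a(b)=0\ \text{ unless }a\leq b,\qquad p_a(a)=1.
\end{equation}
If $a\notin X$, then $p_a$ vanishes on $X$, because $X$ is an order ideal. The $p_a$ with $a\in X$ are linearly independent as functions on $X$, because the matrix $(p_a(b))_{a,b\in X}$ is unitriangular when $X$ is listed by degree. So the $p_a$ with $a\in X$ and $|a|\leq j$ form a basis of the functions on $X$ defined by polynomials of degree at most $j$.
\end{proof}

The two lemmas together give Altafi's theorem.

\begin{theorem}\label{main}
Let $\K$ be a field of characteristic zero. For a sequence $h=(h_0,\dots,h_d)$ of positive integers, the following are equivalent:
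\begin{enumerate}
\item $h$ is an SI-sequence;
\item some Artinian Gorenstein $\K$-algebra with the SLP has Hilbert function $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m$ and $g$ be as in \eqref{g}.

Assume (2), with algebra $A$ and strong Lefschetz element $\ell$. We recall the standard argument, see \cite{Stanley80,Harima}. By Theorem \ref{duality}, $h$ is symmetric. By \eqref{SL}, the map $\times\ell:A_{j-1}\to A_j$ is injective for $1\leq j\leq m$. Thus $A/(\ell A+A_{>m})$ has Hilbert function $(g_0,\dots,g_m,0,\dots)$, and $g$ is an O-sequence by Theorem \ref{Oseq}.

Assume (1). Theorem \ref{Oseq} gives a finite order ideal $X\subset\N^n$ with $g_i$ elements of degree $i$ for each $i\leq m$. Let $A$ have dual generator $\sum_{a\in X}L_a^d$. By Lemmas \ref{squares} and \ref{lattice}, $A$ is Artinian Gorenstein of socle degree $d$, it has the SLP, and
\[
h_A(j)=h_X(j)=g_0+\cdots+g_j=h_j\qquad\text{for }0\leq j\leq m.
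\]
Both $h_A$ and $h$ are symmetric about $d/2$, so $h_A=h$.
\end{proof}

For example, $h=(1,3,5,5,3,1)$ has $g=(1,2,2)$. The order ideal $\{(0,0),(1,0),(0,1),(2,0),(0,2)\}$ gives the dual generator
\[
Y_0^5+(Y_0+Y_1)^5+(Y_0+Y_2)^5+(Y_0+2Y_1)^5+(Y_0+2Y_2)^5.
\]

\section{Higher Hessians of weighted sums of powers}\label{hessians}

Over $\mathbb{R}$, the proof by polytopes also provides the Hodge--Riemann relations, see \cite{McMullen} and \cite[Section 2]{SV}. In this section we recover that known conclusion from the points used above.

Let $\K=\mathbb{R}$ and $A=S/\ann(F)$ with $0\neq F\in R_d$. For $j\leq d/2$ consider the symmetric bilinear form
\[
Q_j(f,f')=\frac1{d!}\,(x_0^{d-2j}ff')\circ F
\]
on $A_j$. Up to a positive factor, its matrix is the $j$-th Hessian of $F$, in the sense of \cite{MW}, at the point $(1,0,\dots,0)$. The \emph{Hodge--Riemann relations} for $x_0$ state that $(-1)^jQ_j$ is positive definite on $P_j=\{f\in A_j\mid x_0^{d-2j+1}f=0\}$ for all $j\leq d/2$.

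\begin{proposition}\label{HR}
Let $h$ be an SI-sequence and let $X$ be the order ideal in the proof of Theorem \ref{main}. For all sufficiently small $\varepsilon>0$, the real algebra $A$ with dual generator
\[
F=\sum_{b\in X}(-\varepsilon^2)^{|b|}L_b^d
\]
has Hilbert function $h$, and $x_0$ is a strong Lefschetz element satisfying the Hodge--Riemann relations.
\end{proposition}

\begin{proof}
As $\varepsilon\to0$ we have $F\to Y_0^d$, so $F\neq0$ for small $\varepsilon$. Fix $j\leq m$. For each of the $h_j$ elements $a\in X$ with $|a|\leq j$, let $f_a\in S_j$ be the form that becomes $\varepsilon^{-|a|}p_a$ at $x_0=1$. These forms span $S_j/I(X)_j$ by the proof of Lemma \ref{lattice}, so they span $A_j$ by \eqref{eval}. By \eqref{eval} and \eqref{triangular},
\[
Q_j(f_a,f_{a'})=\sum_{b\in X,\ b\geq a,\ b\geq a'}(-1)^{|b|}\,\varepsilon^{2|b|-|a|-|a'|}\,p_a(b)\,p_{a'}(b).
\]
The exponent of $\varepsilon$ is positive unless $a=a'=b$. Hence this matrix tends to the diagonal matrix with entries $(-1)^{|a|}$, and it is invertible for small $\varepsilon$. It follows that the $f_a$ form a basis of $A_j$ and that $Q_j$ is non-degenerate. This gives $h_A=h$ and \eqref{SL} for $\ell=x_0$. Moreover, the signature of $Q_j$, that is, the number of positive eigenvalues minus the number of negative ones, is $\sum_{i\leq j}(-1)^ig_i$.

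In particular $Q_0$ is positive definite. For $j\geq1$, multiplication by $x_0$ embeds $(A_{j-1},Q_{j-1})$ isometrically in $(A_j,Q_j)$. By the perfect pairing of Theorem \ref{duality}, the orthogonal complement of the image is $P_j$. So $P_j$ has dimension $g_j$, and $Q_j$ has signature $(-1)^jg_j$ on it. Therefore $(-1)^jQ_j$ is positive definite on $P_j$.
\end{proof}

\subsection*{Summary}
Given an SI-sequence $h$, choose an order ideal $X$ counted by the sequence \eqref{g}. Over every field of characteristic zero, the integral form $\sum_{a\in X}L_a^d$ defines an Artinian Gorenstein algebra with Hilbert function $h$ and strong Lefschetz element $x_0$, Theorem \ref{main}. Over $\mathbb{R}$, inserting the coefficients $(-\varepsilon^2)^{|a|}$ with $\varepsilon$ small gives the Hodge--Riemann relations as well, Proposition \ref{HR}.

\end{document}
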